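\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\title{Spanning Trees Index Tree Decompositions\\ of Width Linear in the Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanco, Cook, Hatzel, Hilaire, Illingworth and McCarty asked whether every
connected graph of pathwidth $k$ has a tree decomposition whose tree is a
subgraph of the graph and whose width is polynomial in $k$ \cite{BCH24}. The
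best bound in the literature is $2^{O(k^2)}$ \cite{BJM26}. We prove that width
$O(k)$ can always be achieved on a spanning tree, which is optimal up to a
constant factor. The same proof shows that the spanning tree congestion of a
connected graph is at most a constant times its cutwidth.
\end{abstract}

\section{Introduction}\label{secIntro}
A classical way to find a tree decomposition of a graph is to build it along a
spanning tree. If every vertex and edge lies on few fundamental cycles, then the
resulting width is small, and this is how Bodlaender bounded the treewidth of
$k$-outerplanar graphs \cite{Bod98}. In 2019, Dvo\v{r}\'ak asked whether every
connected graph has a tree decomposition whose tree is a subgraph of the graph
and whose width is polynomial in the treewidth \cite{Dvo19}. Hickingbotham
confirmed this for outerplanar graphs \cite{Hic19}. Blanco et al.\ showed that in
general no function of the treewidth suffices, already for graphs of treewidth
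two \cite{BCH24}.

Their counterexamples have unbounded pathwidth. They therefore asked whether the
width can be bounded by a polynomial, or at least by some function, of the
pathwidth $k$. Bourneuf, Joret, Micek, Milani\v{c} and Pilipczuk recently obtained
the bound $2^{O(k^2)}$, with a spanning tree in which every vertex belongs to its
own bag \cite{BJM26}. Their proof uses Simon's Factorization Theorem, following
Boja\'nczyk and Pilipczuk \cite{BP16}, and they restate the existence of a
polynomial bound as an open problem.

We solve this problem with the bound $O(k)$, again for a spanning tree in which
every vertex belongs to its own bag (Theorem \ref{thmMain}). Complete graphs show
that this order of growth is optimal. We also obtain a counterpart for edges.
Suppose that each edge of a graph is routed along the path between its endpoints
in a spanning tree. The \emph{spanning tree congestion} \cite{Ost04} is the
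minimum, over all spanning trees, of the largest number of routes through one
tree edge. Recursive bisection bounds this parameter at the price of a factor
that grows with the number of vertices \cite{Kol25}. For graphs of cutwidth $w$,
Borradaile et al.\ found spanning trees in which the routes have average length
$O(w^2)$ \cite{BCE20}. We show that there is a spanning tree in which every edge,
and even every vertex, lies on only $O(w)$ routes (Theorem \ref{thmCong}).

The proof has two ingredients. The first is an induction that replaces the
factorization theorem. It splits the graph into pieces in which either the bags
are smaller, or more disjoint paths run from the first bag to the last. The
price of each step is proportional to the progress it makes. The second
ingredient allows us to arrange these pieces along a path of connected sets
while losing only a constant factor. It relies on Brouwer's fixed point theorem.

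Section \ref{secPrel} fixes the notation and provides two ways of gluing
decompositions. Section \ref{secMain} contains the proofs of both theorems, and
Section \ref{secConc} lists some remaining questions.

\section{Preliminaries}\label{secPrel}
\subsection{Graphs and Path Decompositions}
Graphs are finite, undirected and, unless stated otherwise, simple. A vertex set
$U$ of a graph $G$ is \emph{connected} if it is nonempty and $G[U]$ is connected.
We identify components with their vertex sets. An \emph{$A$--$B$ path} is a path
that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. It
may consist of a single vertex. Disjoint paths are vertex-disjoint.

\begin{definition}[Tree Decomposition, Pathwidth]
A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag}
$W_x\subseteq V(G)$ for each node $x$ of $T$, subject to two conditions.
\begin{enumerate}[label=(\roman*)]
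\item The nodes whose bags contain a given vertex form a nonempty subtree.
\item Any two adjacent vertices occur together in some bag.
\end{enumerate}
Its \emph{width} is $\max_x |W_x|-1$. If $T$ is a path, we speak of a \emph{path
decomposition} and write it as a sequence of bags. The \emph{pathwidth} of $G$ is
the least width of a path decomposition.
\end{definition}

Let $X_0,\ldots,X_n$ be a path decomposition of a graph $H$. We use the standard
facts that every clique is contained in a bag, and that the bags meeting a
connected set are consecutive (see \cite{Die17}). For $a<b$, let $H(a,b)$ be the
subgraph induced by the vertices that occur only in bags $X_i$ with $a<i<b$.

Note that the inner vertices of an $X_a$--$X_b$ path belong to $H(a,b)$. Indeed,
if there are any, they form a connected set that avoids $X_a\cup X_b$ and has
neighbors in both $X_a\setminus X_b$ and $X_b\setminus X_a$.

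\begin{definition}[Cutwidth]
The \emph{cutwidth} of a loopless multigraph is the least $w$ for which its
vertices have an ordering $v_1,\ldots,v_n$ such that, for each $i$, at most $w$
edges have exactly one endpoint in $\{v_1,\ldots,v_i\}$.
\end{definition}

We need two classical results. By \emph{Menger's Theorem}, the maximum number of
disjoint $A$--$B$ paths equals the minimum size of a vertex set meeting all
$A$--$B$ paths. By \emph{Brouwer's Theorem}, a continuous map from a nonempty
compact convex subset of a Euclidean space to itself has a fixed point.

\subsection{Spanning Decompositions}
To treat pathwidth and cutwidth together, we allow some vertices to be confined
to a single bag. For Theorem \ref{thmMain} alone, one may assume throughout that
no vertex is pinned, in which case $G^\circ=G$.

\begin{definition}[Pinned Graph]
A \emph{pinned graph} is a graph $G$ with a distinguished independent set of
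\emph{pinned} vertices. The other vertices are \emph{free}, and induced subgraphs
inherit this distinction. We write $G^\circ$ for the graph on the free vertices
in which two vertices are adjacent if, in $G$, they are adjacent or have a common
pinned neighbor.
\end{definition}

Since the pinned vertices are independent, two free vertices lie in the same
component of $G$ if and only if they lie in the same component of $G^\circ$.

\begin{definition}[Spanning Decomposition, Cost]
A \emph{spanning decomposition} of a connected pinned graph $G$ is a tree
decomposition whose tree is a spanning tree of $G$, such that $v\in W_v$ for every
vertex $v$, and a pinned vertex $v$ occurs in no bag other than $W_v$. Its
\emph{cost} is the largest number of free vertices in a bag. The least possible
cost is denoted by $\cost(G)$. For an arbitrary pinned graph, $\cost(G)$ is the
maximum over its components, or $0$ if there are none.
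\end{definition}

Spanning decompositions exist, since one can put all free vertices into all bags.
Both gluing lemmas of this section copy a separator into all bags of the
decompositions that it joins. This technique is used for cuts of size one and two
in \cite{JB15}. Without pinned vertices, the first lemma appears in \cite{BJM26}.

\begin{lemma}\label{lemDelete}
If $Z$ is a set of free vertices of a pinned graph $G$, then
$\cost(G)\le\cost(G-Z)+|Z|$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Take optimal spanning decompositions of the
components of $G-Z$, and extend the union of their trees to a spanning tree of
$G$. Give each vertex of $Z$ an empty bag, and then add $Z$ to every bag.
\end{proof}

\subsection{Interval Models}
\begin{definition}[Model, Load]
A \emph{$q$-model} of a graph $G$ assigns to every vertex $v$ a nonempty interval
of integers $I_v\subseteq\{1,\ldots,q\}$, such that adjacent vertices have
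intersecting intervals. A vertex is \emph{short} if its interval is a singleton,
and \emph{long} otherwise. The \emph{load} of the model is the maximum, over all
$j$, of the number of long vertices $v$ with $j\in I_v$. The model \emph{fits}
vertex sets $A_1,\ldots,A_q$ if $j\in I_v$ whenever $v\in A_j$.
\end{definition}

The load places no restriction on the number of short vertices.

\begin{lemma}\label{lemChain}
Let $B_1,\ldots,B_q$ be a partition of the vertices of a pinned graph $G$ into
connected sets, with an edge between $B_j$ and $B_{j+1}$ for every $j<q$. Suppose
that a $q$-model of load at most $K$ fits these sets, and that all pinned vertices
are short. Then $\cost(G)\le\max_j\cost(G[B_j])+K$.
\end{lemma}
\begin{proof}
Take an optimal spanning decomposition of each $G[B_j]$, with tree $T_j$. Joining
consecutive trees by an edge of $G$ gives a spanning tree of $G$. Add each long
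vertex $v$ to all bags of all trees $T_j$ with $j\in I_v$. These trees include the
one in which $v$ already occurred, so the bags containing $v$ form a subtree. Each
bag gains at most $K$ vertices, none of them pinned.

It remains to cover an edge $uv$ between different parts. Let
$j\in I_u\cap I_v$. A short endpoint belongs to $B_j$, so at most one endpoint is
short. If one is, then its bag contains both $u$ and $v$. Otherwise every bag of
$T_j$ does.
\end{proof}

\section{The Main Result}\label{secMain}
In Section \ref{secExt} we show that prescribed connected sets can be grown into
a partition as in Lemma \ref{lemChain}, while the load increases by only a
constant factor. Section \ref{secRank} introduces the parameter of our induction.
In Section \ref{secConstr} we choose the prescribed sets in such a way that each
part, after the removal of a few vertices, falls into pieces on which this
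parameter is smaller.

\subsection{Extending Connected Sets to a Partition}\label{secExt}
The procedure below assigns each vertex to a prescribed set at a scale comparable
to its distance from these sets. Such Whitney-type procedures are familiar from
Lipschitz extension \cite{LN05}, and extensions with connected classes were
studied by Englert et al.\ \cite{EGK14}. Passing from bounds on lengths to bounds
on congestion is an idea of R\"acke \cite{Rae08}, see also \cite{AF09}. That
method yields a probability distribution with small expected congestion, whereas
we need one partition that is good at every index. We obtain it by applying a
fixed point argument to a continuous upper bound on the load.

\begin{lemma}\label{lemExt}
Let $A_1,\ldots,A_q$ be disjoint connected sets in a connected graph $G$, and
suppose that a $q$-model $(I_v)$ of load at most $K$ fits them, where $K\ge1$.
Then there are a partition of $V(G)$ into connected sets $B_j\supseteq A_j$ and a
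$q$-model $(I'_v)$ fitting $B_1,\ldots,B_q$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every vertex that is short in $(I_v)$ is short in $(I'_v)$.
\item The load of $(I'_v)$ is at most $c_0K$, where $c_0=2.7\cdot10^6$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $q=1$ is trivial, so let $q\ge2$ and put $A=A_1\cup\cdots\cup A_q$. In
this proof, `short' and `long' refer to the given model $(I_v)$.

\medskip\noindent\textbf{I. Choosing lengths.}
Given real numbers $d_1,\ldots,d_{q-1}\ge1$, place the index $j$ at the point
$x_j=d_1+\cdots+d_{j-1}$ of the real line. We call $[x_g,x_{g+1}]$ the $g$-th
\emph{gap}. For a vertex $v$, let $\hat I_v$ be the convex hull of
$\{x_j: j\in I_v\}$ and let $\ell_v$ be its length. For a connected set $U$, the
union of the $\hat I_v$ with $v\in U$ is a real interval, whose length we call the
\emph{span} of $U$. Define
\[
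\rho_v=\min\{\text{span of }U:\ U\text{ is connected},\ v\in U,\
U\cap A\neq\emptyset\}.
\]
Then $\rho_v\ge\ell_v$, with equality for $v\in A$. If $v$ is long, then
$\rho_v\ge1$, and we let
\[
N_v=\{y\in\mathbb R:\dist(y,\hat I_v)\le4000\rho_v\}.
\]
For each index $j$, put
\[
\varphi_j=\sum_{v\text{ long},\ x_j\in N_v}\frac{\ell_v}{\rho_v}.
\]

\begin{proposition}\label{propLengths}
The numbers $d_1,\ldots,d_{q-1}$ can be chosen such that
$\varphi_j\le4\Lambda$ for all $j$, where $\Lambda=8001K$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of all $d\in\mathbb R^{q-1}$ with $d_g\ge1$ for all $g$
and $\sum_g d_g\le2(q-1)$. It is nonempty, compact and convex. Define
\[
F_g(d)=\sum_{v\text{ long}}\frac{\ell_v}{\rho_v}
\len\bigl(N_v\cap[x_g,x_{g+1}]\bigr).
\]
Each $\rho_v$ in this sum is a minimum of finitely many linear functions of $d$
and is at least $1$. Hence $F_g$ is continuous on $\Omega$. We have
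$\len(N_v)\le8001\rho_v$, and each gap is contained in at most $K$ of the
intervals $\hat I_v$. Therefore
\[
\sum_gF_g(d)\le8001\sum_{v\text{ long}}\ell_v\le\Lambda\sum_gd_g\le2\Lambda(q-1).
\]
It follows that $d\mapsto\bigl(1+F_g(d)/(2\Lambda)\bigr)_g$ maps $\Omega$ to
itself. Let $d$ be a fixed point, which exists by Brouwer's Theorem. Then
$F_g(d)\le2\Lambda d_g$ for all $g$. In particular, the sum of $\ell_v/\rho_v$
over all long $v$ for which $N_v$ contains the $g$-th gap is at most $2\Lambda$.

If $v$ is long and $x_j\in N_v$, then the interval $N_v$ also contains a point
$x_{j'}$ with $j'\ne j$. Hence it contains one of the at most two gaps with
endpoint $x_j$. This gives $\varphi_j\le4\Lambda$.
\end{proof}
We fix these lengths for the remainder of the proof.

\medskip\noindent\textbf{II. Constructing the partition.}
A \emph{scale} is one of the numbers $\frac18,\frac14,\frac12,1,2,\ldots$. For a
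scale $s$, let $V_s$ be the set of long vertices with $s/2<\rho_v\le40s$. For
$i\in\mathbb Z$, we call the open interval $Q_{s,i}=(2is,(2i+1)s)$ a \emph{slot}.
By averaging over the slot, we can choose a \emph{cut point}
$y_{s,i}\in Q_{s,i}\setminus\{x_1,\ldots,x_q\}$ such that
\begin{equation}\label{eqAverage}
\bigl|\{v\in V_s:y_{s,i}\in\hat I_v\}\bigr|
\le\frac1s\sum_{v\in V_s}\len(\hat I_v\cap Q_{s,i}).
\end{equation}

We now assign labels from $\{1,\ldots,q\}$ to the vertices. We go through the
scales in increasing order and perform two \emph{rounds} at each scale $s$. In the
first of them, the cut points $y_{s,i}$ with even $i$ are \emph{active}, and in
the second those with odd $i$. A vertex $v$ is \emph{blocked} in a round if
$\hat I_v$ contains an active cut point. Each round has two steps.
\begin{enumerate}[label=(\arabic*)]
\item For all $j$, each unblocked and unlabeled vertex of $A_j$ gets label $j$.
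\item Let $U$ be the set of unblocked vertices that are still unlabeled. For each
component $C$ of $G[U]$ that has an unblocked neighbor outside $C$, choose one
such neighbor. It is already labeled, and we give its label to all of $C$.
\end{enumerate}
Short vertices are never blocked. Consecutive active cut points are less than
$5s$ apart, so a connected set of unblocked vertices has span less than $5s$. In
particular, all long vertices are blocked in the very first round.

\begin{proposition}\label{propLabels}
Let $v$ be a vertex and $s$ a scale.
\begin{enumerate}[label=(\alph*)]
\item If $v$ gets label $j$ at scale $s$, then $v$ lies in a connected set of span
at most $20s$ that meets $A_j$. In particular, every point of $\hat I_v$ is within
distance $20s$ of $x_j$.
\item If $\rho_v\le s$, then $v$ is labeled by the end of scale $s$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), we show by induction on the rounds that there is such a set whose span is
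at most the sum of $5s'$ over all rounds so far, where $s'$ is the scale of the
round. This sum is at most $10(s+s/2+\cdots)=20s$. If $v\in A$, take $\{v\}$.
Otherwise $v$ lies in a component $C$ that got its label from an unblocked
neighbor $u$, and $C\cup\{u\}$ has span less than $5s$. If $u\in A$, this set
suffices. If not, then $u$ was labeled in an earlier round, and we take the union
of $C\cup\{u\}$ with the set obtained for $u$.

For (b), take a connected set that attains $\rho_v$. Any two cut points of scale
$s$ are more than $s$ apart. So in one of the two rounds at scale $s$, the whole
set is unblocked. After step (1) of this round, it contains a labeled vertex. If
$v$ is still unlabeled at this point, then its component in $G[U]$ has an
unblocked neighbor, and $v$ is labeled in step (2).
\end{proof}

Thus every vertex gets a label. Let $B_j$ be the set of vertices with label $j$.
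It contains the connected set $A_j$, and each of its vertices is joined to $A_j$
by a path within $B_j$. Hence $B_j$ is connected. Let $s(v)$ be the scale at which
$v$ is labeled. Proposition \ref{propLabels}(b) gives
\begin{equation}\label{eqScale}
s(v)<2\rho_v\qquad\text{for every long vertex }v.
\end{equation}

\medskip\noindent\textbf{III. Defining the new model.}
We call a vertex $v$ \emph{exposed} in either of two cases: $v\in A$ and $v$ is
long, or $v\notin A$ and some neighbor $u$ is labeled in an earlier round than
$v$. In the second case, $v$ is blocked in the round in which $u$ is labeled.
Otherwise $u$ would belong to the component of $v$ in $G[U]$, or be an unblocked
neighbor of it, and $v$ would be labeled in that round too. Hence all exposed
vertices are long.

For an exposed vertex $v$, let
\[
I'_v=\{j:\dist(x_j,\hat I_v)\le40\rho_v\}.
\]
For any other vertex, let $I'_v$ consist of its label. This ensures (i). By
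Proposition \ref{propLabels}(a) and \eqref{eqScale}, the interval $I'_v$ of an
exposed vertex contains its own label, as well as the label of each neighbor that
is labeled in the same round or earlier. So $(I'_v)$ fits $B_1,\ldots,B_q$.

To see that $(I'_v)$ is a model, let $uv$ be an edge whose endpoints have
different labels. It suffices to find an exposed endpoint that is not labeled in
an earlier round than the other one. Suppose first that $v$ is labeled in a later
round than $u$. If $v\notin A$, it is exposed. If $v\in A$, it was blocked in the
first round, so it is long and again exposed.

Now suppose that $u$ and $v$ are labeled in the same round. They are not both
labeled in step (2), since their labels differ. So we may assume that $v\in A$. If
$v$ were short, this would be the first round. In that round all unblocked
vertices are short, and adjacent short vertices have the same interval. Hence
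every vertex $z$ labeled in it gets the unique element of $I_z$ as its label, and
$u$ and $v$ would have the same label. Thus $v$ is long and exposed.

\medskip\noindent\textbf{IV. Bounding the load.}
Fix an index $j$. We count the exposed vertices $v$ with $j\in I'_v$. All of them
satisfy $x_j\in N_v$, so at most $2\varphi_j$ of them have $\ell_v\ge\rho_v/2$.

Consider one with $\ell_v<\rho_v/2$. Then $v\notin A$, so some neighbor $u$ is
labeled in an earlier round, at a scale $s\le s(v)$. In this round, $v$ is blocked
by a cut point $y_{s,i}$. Proposition \ref{propLabels}(a), applied to $u$, gives
$\rho_v\le20s+\ell_v$ and hence $\rho_v\le40s$. Together with \eqref{eqScale},
this shows that $v\in V_s$. Moreover,
$|y_{s,i}-x_j|\le41\rho_v\le1640s$, so the whole slot $Q_{s,i}$ lies within
distance $2000s$ of $x_j$.

We sum \eqref{eqAverage} over all slots with this last property. The slots of one
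scale are disjoint. If $v\in V_s$ and $\hat I_v$ meets one of the slots in
question, then $\dist(x_j,\hat I_v)\le2000s<4000\rho_v$, so $x_j\in N_v$. The
number of counted vertices with $\ell_v<\rho_v/2$ is therefore at most
\[
\sum_s\ \sum_{v\in V_s,\ x_j\in N_v}\frac{\ell_v}{s}
\ \le\sum_{v\text{ long},\ x_j\in N_v}\ell_v\sum_{s\ge\rho_v/40}\frac1s
\ \le\ 80\varphi_j,
\]
where $s$ ranges over scales. By Proposition \ref{propLengths}, the load is at
most $82\cdot4\cdot8001K\le c_0K$, which proves (ii).
\end{proof}

\subsection{The Rank of a Graph}\label{secRank}
Our induction parameter decreases when the bags get smaller, and also when the
two ends of the path decomposition become better connected.

\begin{definition}[Type, Rank]
Let $k,\lambda\ge0$ be integers. A graph $H$ has \emph{type} $(k,\lambda)$ if it
has a path decomposition $X_0,\ldots,X_n$ with bags of size at most $k$, and
$\lambda$ disjoint $X_0$--$X_n$ paths. The \emph{rank} $\rk(H)$ is the minimum of
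$8k-\lambda$ over all types $(k,\lambda)$ of $H$.
\end{definition}

Since $\lambda\le k$, the rank is a nonnegative integer. The empty graph has rank
$0$. If $H$ is nonempty and connected, then a type attaining the rank has
$\lambda\ge1$, because after discarding empty bags we always find one path.

\begin{proposition}\label{propComp}
Every component of a graph $H$ has rank at most $\rk(H)$.
\end{proposition}
\begin{proof}
Let $(k,\lambda)$ attain the rank, and suppose that exactly $\delta$ of the
$\lambda$ paths lie outside the component. Each of them meets every bag.
Restricting the bags to the component therefore shows that it has type
$(k-\delta,\lambda-\delta)$.
\end{proof}

The next lemma is proved by the uncrossing argument known from linked tree and
path decompositions \cite{Tho90,Lag98}. We include the argument because we need
to preserve the first and the last bag.

\begin{lemma}\label{lemLinked}
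Let $H$ have a path decomposition with bags of size at most $k$, whose first and
last bags have size at most $\tau$. Then $H$ has a path decomposition
$X_0,\ldots,X_n$ with the same first and last bags and with bags of size at most
$k$, in which some indices, including $0$ and $n$, are \emph{marked} such that the
following hold.
\begin{enumerate}[label=(\roman*)]
\item If $a$ is marked, then $|X_a|\le\tau$.
\item If $a<b$ are consecutive marked indices, then $b=a+1$ or there are $\tau$
disjoint $X_a$--$X_b$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. By inserting subsets of existing bags, we can ensure
that consecutive bags differ in at most one vertex. Mark the indices of all bags
of size at most $\tau$. Suppose that a pair $a<b$ violates (ii). Then
$|X_a|=|X_b|=\tau$. Let $H'=H[X_a\cup\cdots\cup X_b]$.

By Menger's Theorem, we can write $V(H')=U_1\cup U_2$ with $X_a\subseteq U_1$ and
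$X_b\subseteq U_2$, such that no edge joins $U_1\setminus U_2$ to
$U_2\setminus U_1$, the set $S=U_1\cap U_2$ has size less than $\tau$, and $H'$
has $|S|$ disjoint $X_a$--$X_b$ paths. Each of these paths contains exactly one
vertex $z\in S$. Its subpath $P_z$ from $z$ to $X_b$ lies in $U_2$ and meets $U_1$
only in $z$. For $a\le i\le b$, put
\[
X'_i=(X_i\setminus U_2)\cup\{z\in S:P_z\text{ meets }X_i\}.
\]
These sets form a path decomposition of $H[U_1]$, since
$X'_i\supseteq X_i\cap U_1$ and each $P_z$ meets consecutive bags. As the paths
$P_z$ are disjoint, $|X'_i|\le|X_i|$. Moreover, $X'_a=X_a$ and $X'_b=S$. By
symmetry, $H[U_2]$ has a path decomposition with bags of size at most $k$ that
starts with $S$ and ends with $X_b$.

Since $|S|<|X_a|=|X_b|$, both $U_1$ and $U_2$ are proper subsets of $V(H')$. Apply
the induction hypothesis to the two decompositions, and concatenate the results
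at their common bag $S$. This gives a marked path decomposition of $H'$ from $X_a$
to $X_b$ that satisfies (i) and (ii). Substitute it for $X_a,\ldots,X_b$, and do
the same for every violating pair.
\end{proof}

\begin{corollary}\label{corMarked}
Let $H$ have type $(k,\lambda)$ with $\lambda\ge1$. Then this type is witnessed by
a path decomposition $X_0,\ldots,X_n$ with marked indices, including $0$ and $n$,
such that $|X_a|\le2\lambda$ for every marked $a$, and
\[
\rk(H(a,b))\le8k-2\lambda
\]
for any two consecutive marked indices $a<b$.
\end{corollary}
\begin{proof}
Start with any witness of the type. Prepend a bag consisting of the first
vertices of the $\lambda$ paths, append one consisting of their last vertices, and
apply Lemma \ref{lemLinked} with $\tau=2\lambda$.

Let $a<b$ be consecutive marked indices. If $b=a+1$, then $H(a,b)$ is empty.
Otherwise take $2\lambda$ disjoint $X_a$--$X_b$ paths, and let $\delta$ be the
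number of those without inner vertices. We modify the bags $X_a,\ldots,X_b$ as
follows. For each path with inner vertices, replace every occurrence of its first
vertex by its second vertex, and every occurrence of its last vertex by its
penultimate vertex. Then delete all remaining vertices of $X_a\cup X_b$.

Vertices are only replaced by neighbors in $H(a,b)$, so the result is a path
decomposition of $H(a,b)$. Each of the $\delta$ paths without inner vertices meets
every bag and is deleted, so the new bags have size at most $k-\delta$. The
interiors of the other paths join the first new bag to the last one. Hence
$H(a,b)$ has type $(k-\delta,2\lambda-\delta)$.
\end{proof}

\subsection{Constructing the Tree Decomposition}\label{secConstr}
\begin{lemma}\label{lemMain}
Every pinned graph $G$ satisfies $\cost(G)\le c\cdot\rk(G^\circ)$, where
$c=10^8$.
\end{lemma}
\begin{proof}
We use induction on $\rk(G^\circ)$. By Proposition \ref{propComp}, we may assume
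that $G$ is connected. A single pinned vertex has cost $0$, so we may also assume
that $G^\circ$ is nonempty and connected. Let $(k,\lambda)$ attain its rank, so
that $\lambda\ge1$, and put $\beta=c(8k-2\lambda)$. We have to show that
\begin{equation}\label{eqGoal}
\cost(G)\le\beta+c\lambda.
\end{equation}

Let $X_0,\ldots,X_n$ be the marked path decomposition of $G^\circ$ given by
Corollary \ref{corMarked}. For a free vertex $v$, put $J(v)=\{i:v\in X_i\}$. The
neighbors of a pinned vertex $v$ form a clique in $G^\circ$. We choose a bag $X_i$
containing them and put $J(v)=\{i\}$. Adjacent vertices of $G$ now have
intersecting intervals. Hence $J(U)=\bigcup_{v\in U}J(v)$ is an interval for every
connected set $U$.

For $a<b$, let $G(a,b)$ be the subgraph of $G$ induced by the vertices $v$ with
$J(v)\subseteq\{a+1,\ldots,b-1\}$. It contains all pinned neighbors of its free
vertices, so $G(a,b)^\circ=G^\circ(a,b)$. Every component of $G(a,b)$ is a
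component of $G-(X_a\cup X_b)$.

We call a set $U\subseteq V(G)$ \emph{light} if $|U\cap X_i|\le k-\lambda/4$ for
all $i$, and \emph{heavy} otherwise. If $U$ is light, then restricting the bags to
$U$ shows that $G[U]^\circ$ has type $(\lfloor k-\lambda/4\rfloor,0)$, and hence
rank at most $8k-2\lambda$. The induction hypothesis thus gives
\begin{align}
\cost(G[U])&\le\beta&&\text{if $U$ is light},\label{eqLight}\\
\cost(G(a,b))&\le\beta&&\text{if $a<b$ are consecutive marked indices}.
\label{eqMarked}
\end{align}

\medskip\noindent\textbf{I. Cutting the graph into cells.}
Let $t_0=0$. Given $t_{j-1}$, let $t_j$ be the least marked index greater than
$t_{j-1}$ for which $G(t_{j-1},t_j)$ has a heavy component, and let $D_j$ be such
a component. We stop when no such index exists, having defined $t_0,\ldots,t_m$.
For $1\le j\le m$, let $t_j^-$ be the marked index preceding $t_j$, so that
$t_{j-1}\le t_j^-<t_j$.

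The \emph{cut indices} are $0$, $n$, and all $t_j^-$ and $t_j$. Let $Z$ be the
union of their bags. We call the components of $G-Z$ \emph{cells}.

\begin{proposition}\label{propCells}
Every cell $C$ satisfies $\cost(G[C])\le\beta$.
\end{proposition}
\begin{proof}
A pinned vertex placed at a cut index has all its neighbors in $Z$, so it forms a
cell of cost $0$. Every other cell is a component of $G(a,b)$ for two consecutive
cut indices $a<b$. If $(a,b)=(t_j^-,t_j)$, we use \eqref{eqMarked}. Otherwise
$(a,b)$ is $(t_{j-1},t_j^-)$ or $(t_m,n)$. Then the cell is light by the choice of
the indices, and we use \eqref{eqLight}.
\end{proof}

If $m\le1$, then $|Z|\le8\lambda$, and \eqref{eqGoal} follows from Lemma
\ref{lemDelete}. So let $m\ge2$. We extend the notation by setting $t_j=0$ for
$j<0$ and $t_j=n$ for $j>m$. For integers $j\le j'$, let $Z[j,j']$ be the union of
the bags whose indices are cut indices in $[t_j,t_{j'}]$. Then
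\begin{equation}\label{eqSize}
|Z[j,j']|\le\bigl(2(j'-j)+1\bigr)\cdot2\lambda.
\end{equation}
For $z\in Z$, the interval $J(z)$ contains a cut index. Since $t_j$ and $t_{j'}$
are cut indices as well, it follows that
\begin{equation}\label{eqMeet}
z\in Z[j,j']\quad\text{whenever $z\in Z$ and $J(z)$ meets $[t_j,t_{j'}]$}.
\end{equation}

\medskip\noindent\textbf{II. Connecting the heavy components.}
For $1\le j\le m$, choose an index $h_j$ with $|D_j\cap X_{h_j}|>k-\lambda/4$.
Then $t_{j-1}<h_j<t_j$ and $|X_{h_j}\setminus D_j|<\lambda/4$.

\begin{proposition}\label{propGamma}
For $1\le j<m$, the sets $D_j$ and $D_{j+1}$ lie in one component $\Gamma_j$ of
$G(t_{j-1},t_{j+1})$. Moreover, $|\Gamma_j\cap X_i|>\lambda/2$ whenever
$h_j\le i\le h_{j+1}$.
\end{proposition}
\begin{proof}
Each of the $\lambda$ disjoint $X_0$--$X_n$ paths of $G^\circ$ contains an
$X_{h_j}$--$X_{h_{j+1}}$ path. Fewer than $\lambda/4$ of these subpaths start
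outside $D_j$, and fewer than $\lambda/4$ end outside $D_{j+1}$. So more than
$\lambda/2$ of them run from $D_j$ to $D_{j+1}$. Their inner vertices belong to
$G^\circ(h_j,h_{j+1})$, and hence they are paths of $G(t_{j-1},t_{j+1})^\circ$.
Thus one component of $G(t_{j-1},t_{j+1})$ contains $D_j$, $D_{j+1}$ and all
vertices of these paths. Each of the paths meets $X_i$ for
$h_j\le i\le h_{j+1}$.
\end{proof}

The sets $\Gamma_j$ and $\Gamma_{j+1}$ share $D_{j+1}$, while $\Gamma_j$ and
$\Gamma_{j'}$ are disjoint if $|j-j'|\ge2$. Put $\Gamma_j=\emptyset$ for
$j\notin\{1,\ldots,m-1\}$, and let $q=\lfloor m/2\rfloor$.

We define sets $A_1,\ldots,A_q$, starting with $A_p=\Gamma_{2p-1}$. For each
$p\ge1$ with $2p<m$, consider the components of
\[
G\bigl[\Gamma_{2p}\setminus(\Gamma_{2p-1}\cup\Gamma_{2p+1})\bigr].
\]
Since $\Gamma_{2p}$ is connected and meets $\Gamma_{2p-1}$, each of them has a
neighbor in $\Gamma_{2p-1}\cup\Gamma_{2p+1}$. We add it to $A_p$ if it has a
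neighbor in $\Gamma_{2p-1}$, and to $A_{p+1}$ otherwise. The second case occurs
only if $\Gamma_{2p+1}\neq\emptyset$, that is, if $p<q$. The resulting sets have
the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item They are disjoint and connected. For $p<q$ there is an edge between $A_p$
and $A_{p+1}$, because $\Gamma_{2p}$ meets both sets and is contained in their
union.\label{A1}
\item Their union equals $\bigcup_j\Gamma_j$, and $A_p$ meets $\Gamma_j$ only if
$2p-2\le j\le2p$.\label{A2}
\item A cell that meets $A_p$ is contained in $A_p$. Indeed, each nonempty
$\Gamma_j$ is a component of $G$ minus a subset of $Z$, so it contains every cell
that it meets.\label{A3}
\end{enumerate}

\medskip\noindent\textbf{III. Extending to a partition.}
We construct a $q$-model that fits $A_1,\ldots,A_q$. For $0\le i\le n$, let
\[
\pi(i)=1+\bigl|\{p:1\le p<q,\ t_{2p}<i\}\bigr|.
\]
This map is nondecreasing and onto $\{1,\ldots,q\}$. For each cell $C$, it takes a
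single value $\pi(C)$ on $J(C)$. If $\pi(i)=p$, then $t_{2p-2}\le i\le t_{2p+2}$;
for $p=q$ this holds because $t_{2q+2}=n$. If $v\in A_p$ and $i\in J(v)$, then
$t_{2p-3}<i<t_{2p+1}$ by \ref{A2}, and so
\begin{equation}\label{eqNear}
|\pi(i)-p|\le1.
\end{equation}

For $z\in Z$, let $I_z$ consist of all $p\in\{1,\ldots,q\}$ such that
$|\pi(i)-p|\le1$ for some $i\in J(z)$. For a vertex $v$ of a cell $C$, let
$I_v=\{p\}$ if $C\subseteq A_p$, and let $I_v=\{\pi(C)\}$ if $C$ lies in none of
the sets $A_p$.

Adjacent vertices that are both in $Z$, or both in one cell, clearly have
intersecting intervals. Suppose that $z\in Z$ is adjacent to a vertex $v$ of a
cell, and take $i\in J(z)\cap J(v)$. By the definition of $I_v$ and
\eqref{eqNear}, the element of $I_v$ differs from $\pi(i)$ by at most $1$, so it
belongs to $I_z$. Hence we have a model, and it fits $A_1,\ldots,A_q$ by \ref{A3}
and \eqref{eqNear}. Only vertices of $Z$ can be long. If $z\in Z$ and $p\in I_z$,
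then $J(z)$ meets $[t_{2p-4},t_{2p+4}]$. By \eqref{eqSize} and \eqref{eqMeet}, the
load is at most $34\lambda$.

Lemma \ref{lemExt} now gives a partition of $V(G)$ into connected sets
$B_p\supseteq A_p$ and a fitting model of load at most $34c_0\lambda$. All
vertices outside $Z$, including all pinned vertices, are short in this model.
Adjacent short vertices belong to the same part, so \emph{every cell is contained
in a single part}. By \ref{A1} and Lemma \ref{lemChain},
\begin{equation}\label{eqChain}
\cost(G)\le\max_p\cost(G[B_p])+34c_0\lambda.
\end{equation}

\medskip\noindent\textbf{IV. Bounding the cost of a part.}
Fix $p$ and put
\[
Z_p=Z[0,1]\cup Z[2p-3,2p+1]\cup Z[m-1,m+1].
\]
By \eqref{eqSize}, we have $|Z_p|\le(3+9+5)\cdot2\lambda=34\lambda$.

\begin{proposition}\label{propParts}
Every component $U$ of $G[B_p\setminus Z_p]$ is a cell or is light.
\end{proposition}
\begin{proof}
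If $U$ avoids $Z$, then it is contained in a cell. This cell lies in
$B_p\setminus Z_p$, so it equals $U$.

Now suppose that $U$ contains a vertex $z\in Z$. By \eqref{eqMeet}, the interval
$J(z)$ avoids the three ranges
\[
[t_0,t_1],\qquad[t_{2p-3},t_{2p+1}],\qquad[t_{m-1},t_{m+1}].
\]
We claim that $J(U)$ avoids them as well. Otherwise, being an interval, $J(U)$
contains an endpoint $t$ of one of the ranges, and $X_t\subseteq Z_p$. Let
$v\in U$ with $t\in J(v)$. If $v$ is free, then $v\in Z_p$, which is impossible.
If $v$ is pinned, then all its neighbors are in $Z_p$. Hence $U=\{v\}$, although
$U$ contains the free vertex $z$. This proves the claim.

Let $i\in J(U)$. Then $h_1<t_1<i<t_{m-1}<h_m$, so $h_j\le i\le h_{j+1}$ for some
$j$. Since $i$ is outside the second range, $j\notin\{2p-2,2p-1,2p\}$. By
\ref{A2}, the set $\Gamma_j$ is covered by sets $A_{p'}$ with $p'\ne p$, and is
therefore disjoint from $B_p$. Proposition \ref{propGamma} gives
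$|U\cap X_i|\le k-\lambda/2$. Thus $U$ is light.
\end{proof}

By Propositions \ref{propCells} and \ref{propParts} and by \eqref{eqLight}, we
have $\cost(G[B_p\setminus Z_p])\le\beta$. Lemma \ref{lemDelete} gives
$\cost(G[B_p])\le\beta+34\lambda$. Since $34(c_0+1)\le c$, inequality
\eqref{eqChain} yields \eqref{eqGoal} and finishes the induction.
\end{proof}

A graph of pathwidth less than $k$ has rank at most $8k$. Applying Lemma
\ref{lemMain} with no pinned vertices, we arrive at the answer to the question of
\cite{BCH24,BJM26}.

\begin{theorem}\label{thmMain}
Every connected graph $G$ of pathwidth less than $k$ has a tree decomposition of
width less than $8\cdot10^8\,k$ whose tree is a spanning tree of $G$, and in which
every vertex belongs to its own bag.
\end{theorem}

With pinned vertices, we obtain the corresponding statement for edges.

\begin{theorem}\label{thmCong}
Every connected loopless multigraph $H$ of cutwidth at most $w$ has a spanning
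tree $T$ such that, for each vertex $x$, there are at most $16\cdot10^8\,w$ edges
$uv$ of $H$ for which the path between $u$ and $v$ in $T$ contains $x$. In
particular, the spanning tree congestion of $H$ is $O(w)$.
\end{theorem}
\begin{proof}
Let $G$ be obtained by subdividing each edge of $H$ once and pinning the original
vertices. We identify each subdividing vertex with its edge, so that $G^\circ$ is
the line graph of $H$. Let $v_1,\ldots,v_n$ be an ordering that witnesses the
cutwidth, and let $X_i$ be the set of edges $v_av_b$ with $a\le i\le b$. These
sets form a path decomposition of $G^\circ$. Each edge in $X_i$ crosses the cut
just before $v_i$ or the cut just after it, so $|X_i|\le2w$. By Lemma
\ref{lemMain}, the graph $G$ has a spanning decomposition of cost at most $16cw$,
with some tree $T'$.

Every subdividing vertex has degree one or two in $T'$. Those of degree two form
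the edge set of a spanning tree $T$ of $H$. Let $e=uv$ be an edge of $H$. Since
$u$ and $v$ occur only in their own bags, $e$ belongs to both $W_u$ and $W_v$. If
$x$ lies on the path between $u$ and $v$ in $T$, then it also lies on the path
between them in $T'$, and so $e\in W_x$. The bag $W_x$ contains at most $16cw$
free vertices, which proves the claim.
\end{proof}

Both bounds are optimal up to their constants. Every tree decomposition of $K_k$
has width at least $k-1$. The graph $K_{2,w}$ has cutwidth at most $w$, and it
has two vertices joined by $w$ edge-disjoint paths. In any spanning tree, an edge
that separates these two vertices is used by at least $w$ routes.

\section{Conclusion}\label{secConc}
We have shown that every connected graph has a tree decomposition on one of its
spanning trees whose width is linear in the pathwidth. This settles the problem of
Blanco et al.\ \cite{BCH24} with the optimal order of growth, and the same
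argument bounds the spanning tree congestion linearly in the cutwidth. We made no
attempt to optimize the constants, and their true values may well be small. Our
proof does not provide a polynomial time algorithm, in particular because
Proposition \ref{propLengths} obtains its lengths from a fixed point. It remains
open whether a decomposition as in Theorem \ref{thmMain} can be computed in
polynomial time from a given path decomposition.

\begin{thebibliography}{99}

\bibitem{AF09}
R.~Andersen and U.~Feige.
Interchanging distance and capacity in probabilistic mappings.
arXiv:0907.3631, 2009.

\bibitem{BCH24}
P.~Blanco, L.~Cook, M.~Hatzel, C.~Hilaire, F.~Illingworth, and R.~McCarty.
On tree decompositions whose trees are minors.
\emph{Journal of Graph Theory}, 106:296--306, 2024.

\bibitem{Bod98}
H.~L.~Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoretical Computer Science}, 209:1--45, 1998.

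\bibitem{BP16}
M.~Boja\'nczyk and M.~Pilipczuk.
Definability equals recognizability for graphs of bounded treewidth.
In \emph{Proceedings of LICS}, 2016.

\bibitem{BCE20}
G.~Borradaile, E.~W.~Chambers, D.~Eppstein, W.~Maxwell, and A.~Nayyeri.
Low-stretch spanning trees of graphs with bounded width.
arXiv:2004.08375, 2020.

\bibitem{BJM26}
R.~Bourneuf, G.~Joret, P.~Micek, M.~Milani\v{c}, and M.~Pilipczuk.
Tree decompositions whose trees are subgraphs: An application of Simon's
factorization.
arXiv:2602.24270, 2026.

\bibitem{Die17}
R.~Diestel.
\emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{Dvo19}
Z.~Dvo\v{r}\'ak.
Problem 20 of the Barbados Graph Theory Workshop, 2019.

\bibitem{EGK14}
M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, and K.~Talwar.
Vertex sparsifiers: New results from old techniques.
\emph{SIAM Journal on Computing}, 43:1239--1262, 2014.

\bibitem{Hic19}
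R.~Hickingbotham.
\emph{Graph Minors and Tree Decompositions}.
Honours thesis, Monash University, 2019.

\bibitem{JB15}
L.~Jaffke and H.~L.~Bodlaender.
Definability equals recognizability for $k$-outerplanar graphs.
arXiv:1509.08315, 2015.

\bibitem{Kol25}
P.~Kolman.
Approximation of spanning tree congestion using hereditary bisection.
In \emph{Proceedings of STACS}, 2025. arXiv:2410.00568.

\bibitem{Lag98}
J.~Lagergren.
Upper bounds on the size of obstructions and intertwines.
\emph{Journal of Combinatorial Theory, Series B}, 73:7--40, 1998.

\bibitem{LN05}
J.~R.~Lee and A.~Naor.
Extending Lipschitz functions via random metric partitions.
\emph{Inventiones Mathematicae}, 160:59--95, 2005.

\bibitem{Ost04}
M.~I.~Ostrovskii.
Minimal congestion trees.
\emph{Discrete Mathematics}, 285:219--226, 2004.

\bibitem{Rae08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
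In \emph{Proceedings of STOC}, 2008.

\bibitem{Tho90}
R.~Thomas.
A Menger-like property of tree-width: The finite case.
\emph{Journal of Combinatorial Theory, Series B}, 48:67--76, 1990.

\end{thebibliography}
\end{document}
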